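\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\newtheorem{dfn}[lem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\SA}{\mathcal{Z}}
\newcommand{\hh}{\mathtt{h}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
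\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Kleinian singularities and oriented cohomology]{Kleinian singularities and the oriented cohomology of simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14F43, 14M15, 14B07, 14L05, 57T10}
\keywords{algebraic cobordism, cohomology of a group, structure algebra, rational double point, simultaneous resolution}

\begin{abstract}
We give closed presentations of the ring $\hh(G)$ for all split simple algebraic groups $G$ and all oriented cohomology theories $\hh$, including algebraic cobordism. For an adjoint group of type $A$, $D$ or $E$, the ring $\hh(G)$ is obtained by one uniform rule from a deformation of the Kleinian singularity of the same type. For example, the $2$-local cobordism ring of $E_8$ is read off from the polynomial $y^2+x^3+t^5+v_1xyt+v_2yt^3+v_3xyt^2$. For the same groups we prove that the integral Chow ring, with its coproduct, is the coordinate ring of a stabilizer of the Kleinian equation. The proofs identify the structure algebra of the Bruhat moment graph, for an arbitrary formal group law, with a scheme of simultaneous resolutions.
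\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Chow ring $\CH(G)$ of a split semisimple linear algebraic group $G$ is a graded Hopf algebra which is finite in positive degrees. For simple groups it is known from a long series of computations, done one type and usually one prime at a time (see Kac \cite{Ka85}, Kaji--Nakagawa \cite{KN}, Duan--Zhao \cite{DZ14}). The answers take the form of tables. For $E_8$, for instance, one needs generators of degrees $3,5,9,15$ at the prime $2$, of degrees $4,10$ at the prime $3$, and of degree $6$ at the prime $5$.

Much less is known for other oriented cohomology theories $\hh$ in the sense of Levine--Morel \cite{LM07}, and especially for the universal one, algebraic cobordism $\Omega$. Yagita \cite{Ya05} found $\Omega(G)_{(p)}$ for simply connected groups whose Chow ring modulo $p$ has one generator, and gave approximate relations in other cases. Geldhauser, Lavrenov, Petrov and Sechin \cite{GLPS1,GLPS2} computed the Morava $K$-theory of orthogonal groups. Petrov, Wohlschlager and Zolotarev \cite{PWZ} gave generators and approximate relations for the cobordism of maximal orthogonal Grassmannians. Gandhi \cite{Ga26} gave a general algorithm and carried it out in types $A_1$, $A_2$ and $B_2$. Lanini, Xiong and Zainoulline \cite{LXZ}, who stress that the computation of $\hh(G)$ is open, lifted its Hopf structure to a Hopf algebroid structure on the structure algebra $\SA=\hh_T(G/B)$.

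The usual starting point is the description of $\hh(G)$ as the quotient of $\hh(G/B)$ by first Chern classes \cite{GZ12}. It is hard to use directly: for $E_8$ the ring $\hh(G/B)$ has rank $696729600$. We replace the flag variety by a surface.

Consider the Kleinian polynomial $f_0=y^2+x^3+t^5$, which is homogeneous of weight $30$ when $x,y,t$ have weights $10,15,6$. The substitutions which add terms of lower weight to each variable are
\begin{equation}\label{eq:g}
t\mapsto t+g_6,\qquad x\mapsto x+g_4t+g_{10},\qquad y\mapsto y+g_5x+g_3t^2+g_9t+g_{15}.
\end{equation}
They form a group $\Ga$, and the degrees of its seven coordinates are the degrees listed above. We prove that $\CH(E_8)$, as a Hopf algebra over $\Z$, is the coordinate ring of the stabilizer of $f_0$ in $\Ga$. The same holds for all adjoint groups of type $A$, $D$, $E$ (Theorem~\ref{thm:hopf}).

Our main result (Theorem~\ref{thm:main}) extends the description of the ring to every theory $\hh$. The formal group law of $\hh$ gives a deformation $f$ of $f_0$ by terms of higher weight, and
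\[
\hh(G)\simeq \hh(pt)[[\Ga]]\big/\big(\text{coefficients of $f\circ g$ in weights below that of $f_0$}\big).
\]
For $E_6$, $E_7$ and $E_8$ we determine $f$ explicitly (Theorem~\ref{thm:explicit}). Thus $\Omega(E_8)$ has seven generators and fifteen relations, which can be written down by hand. The simply connected group $E_7$ and the orthogonal groups are treated in Proposition~\ref{prop:e7} and Theorem~\ref{thm:orth}. Together with the known cases this gives $\hh(G)$ for all split simple groups.

The closest earlier result is due to Shepherd-Barron \cite{SB21}. He proved that Artin's simultaneous resolution of a rational double point is a Weyl group cover in every characteristic, and deduced that $\CH(G/B)$ is the ring of co-invariants of this cover. The latter is the additive, non-equivariant case of Theorem~\ref{thm:structure}. For cubic curves, the related link between exceptional groups and del Pezzo surfaces is developed in \cite{GS}. A general formal group law does not come from a curve. Our key step is a rigidity statement (Proposition~\ref{prop:lift}): the deformation of the Weyl arrangement defined by any formal group law is induced from deformations of the singularity.

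In types $E_6$, $E_7$, $E_8$ we determine the coproduct only for Chow rings. A closed formula for it over the Lazard ring remains to be found.

\vspace{3mm}

\paragraph{\it Organization of the paper}
Section~\ref{sec:prelim} recalls the structure algebra and attaches a ring $H(f)$ to a polynomial $f$. Section~\ref{sec:res} identifies this ring with the equisingular locus in the Weyl group cover. The uniform theorems are proved in Section~\ref{sec:main}. In Section~\ref{sec:brauer} we find the explicit equations by means of formal Brauer groups. Section~\ref{sec:rest} treats the remaining simple groups, and the last section works out $E_8$ and $E_7$.

\section{Preliminaries}\label{sec:prelim}

We compare two constructions. The first, recalled in~\ref{ss:structure}, starts from a root system and a formal group law. The second, introduced in~\ref{ss:klein} and~\ref{ss:H}, starts from a polynomial in three variables. Groups are defined over a field of characteristic zero, and oriented theories are assumed to satisfy localization.

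\subsection{The structure algebra}\label{ss:structure}
Let $G$ have root system $\Phi$, simple roots $\al_1,\dots,\al_l$, Weyl group $W$ and character lattice $\La$. For a formal group law $F$ over $R$, let $S=R[[\La]]_F$ be the formal group ring. It has topological generators $x_\lambda$ with $x_{\lambda+\mu}=F(x_\lambda,x_\mu)$, and an augmentation $\ep\colon S\to R$ with kernel $I$. Put
\[
\SA=\Big\{(z_w)\in\bigoplus_{w\in W}S \;\Big|\; z_{s_\al w}-z_w\in x_\al S\text{ for all }\al, w\Big\},\qquad c(s)=(w(s))_w,
\]
and let $\widehat\SA=\SA/(I,c(I))$ be the double quotient.

We use $\SA$ only when $R$ is a domain of characteristic zero and the $x_\al$, $\al\in\Phi_+$, are pairwise non-associate primes. Then $\SA$ is a free $S$-module, it computes the equivariant cohomology of $G/B$, and $\SA/I\SA=\Omega(G/B)\otimes_\LL R$, where $\LL$ is the Lazard ring \cite{CZZ15,CZZ19}. By \cite[Theorem~5.1]{GZ12} we have $\hh(G)=\hh(G/B)/(c(I))$. Hence
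\[
\hh(G)=\Omega(G)\otimes_\LL\hh(pt),\qquad \widehat\SA=\Omega(G)\otimes_\LL R.
\]
The coproduct of $\widehat\SA$ is induced by the ring homomorphism $\De\colon\SA\to\SA\hotimes\SA$ of \cite[\S5]{LXZ}, where $\hotimes$ is the tensor product of $S$-bimodules. It is determined by
\begin{equation}\label{eq:cop}
\De(s_1c(s_2))=s_1\hotimes c(s_2),
\end{equation}
because the elements $s_1c(s_2)$ span $\SA$ rationally.

The ring $\Omega(G/B)$ has a homogeneous $\LL$-basis in degrees between $0$ and $|\Phi_+|$. So $\Omega(G)$ is defined over the subring of $\LL$ generated by finitely many of its polynomial generators. For this reason we mostly work over
\begin{equation}\label{eq:R}
R=\Z_p[[a_1,\dots,a_r]],\qquad \deg a_i<0,
\end{equation}
with $F$ homogeneous of degree $1$. A grading on a complete local ring means an action of $\Gm$ on its quotients by powers of the maximal ideal. In a power series ring over $\Z_p$ with homogeneous variables, the homogeneous elements are the eigenvectors of the Euler derivation. A finitely generated graded $\Z_p[a_1,\dots,a_r]$-module is the sum of the homogeneous components of its completion, so nothing is lost in passing to~\eqref{eq:R}.

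\subsection{Kleinian polynomials}\label{ss:klein}
Until Section~\ref{sec:rest}, the group $G$ is adjoint of type $A$, $D$ or $E$. We attach to it a homogeneous polynomial $f_0$ of weight $d$:
\[
\begin{array}{l|l|l|l}
\Phi & f_0 & \text{weights of }x,y,t & d\\ \hline
A_{n-1} & xy+t^n & 1,\ n-1,\ 1 & n\\
D_{2n} & y^2+x^2t+xt^n & 2n-2,\ 2n-1,\ 2 & 4n-2\\
D_{2n+1} & y^2+x^2t+yt^n & 2n-1,\ 2n,\ 2 & 4n\\
E_6 & y^2+x^3+yt^2 & 4,\ 6,\ 3 & 12\\
E_7 & y^2+x^3+xt^3 & 6,\ 9,\ 4 & 18\\
E_8 & y^2+x^3+t^5 & 10,\ 15,\ 6 & 30
\end{array}
\]
Over every field, the only singular point of the surface $X=\{f_0=0\}$ is a rational double point of type $\Phi$, and the exceptional curves of the minimal resolution $Y\to X$ are defined over that field \cite{Li69,Ar77}. For $\lambda=\sum n_i\al_i$ we write $C_\lambda$ for the corresponding combination of exceptional curves.

Let $|m|$ denote the weight of a monomial $m$. In every case $|xyt|=d+1$. So the generator $\omega=dx\,dy\,dt/df_0$ of the dualizing sheaf has weight $1$.

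\subsection{The ring $H(f)$}\label{ss:H}
Let $\Ga$ be the group scheme over $\Z$ of automorphisms $g$ of affine $3$-space of the form
\[
z\circ g=z+\sum_{|m|<|z|}g_{z,m}\,m,\qquad z\in\{x,y,t\}.
\]
It is an affine space with coordinates $g_{z,m}$ of positive degrees $|z|-|m|$. We write $R[[\Ga]]$ for the power series ring in these coordinates.

\begin{dfn}
For $f\in R[x,y,t]$, let $H(f)$ be the quotient of $R[[\Ga]]$ by the coefficients of $f\circ g$ at all monomials of weight less than $d$.
\end{dfn}

\begin{ex}
For $f=xy+t^2$ the group $\Ga$ consists of translations, and $H(f)=R[a]/(2a,a^2)=\hh(PGL_2)$.
\end{ex}

\begin{lem}\label{lem:H}
\begin{itemize}
\item[(a)] There are exactly $\dim\Ga+l$ monomials of weight less than $d$, where $\dim\Ga$ is the number of coordinates of $\Ga$.
\item[(b)] The ring $H(f_0)$ is the coordinate ring of the stabilizer of $f_0$ in $\Ga$. It is finite over $\Z$, and $H(f_0)\otimes\Q=\Q$.
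\item[(c)] Suppose that $f-f_0$ has only terms of weight greater than $d$. Then $H(f)$ is finite over $R$ and commutes with base change. Its augmentation ideal is killed by a positive integer $\mu$ depending only on $\Phi$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Over $\Q$ consider the map $\xi\mapsto\xi(f_0)$ from vector fields of negative weight to polynomials of weight less than $d$. The partial derivatives of $f_0$ form a regular sequence. Their Koszul syzygies are vector fields of weights $|x|-1$, $|y|-1$, $|t|-1\ge0$, so the map is injective. Its cokernel is the whole Milnor algebra, which has dimension $l$ and top weight $d-2$.

(b) The difference $f_0\circ g-f_0$ has only terms of weight less than $d$. So the relations of $H(f_0)$ are the equations of the stabilizer. We show that its only geometric points are the identities.

The order by weight is a valuation $\nu$ of the function field of $X$. If $s$ is a rational function of weight $1$, then $\omega=ds\wedge\omega'$ for a $1$-form $\omega'$ on the curve $\operatorname{Proj}\OO(X)$. So $\nu$ has discrepancy zero, and it is the valuation of one of the $l$ exceptional curves of $Y$. A point $g$ of the stabilizer permutes these valuations. If it fixes $\nu$, then $z\circ g-z$ vanishes on $X$ for $z=x,y,t$, and so $g=1$. Thus the set of points is finite. Being stable under $\Gm$, it consists of the identity.

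Hence the augmentation ideal of the coordinate ring is nilpotent, and completion does not change this ring. Over $\Q$ the Lie algebra of the stabilizer is zero by the proof of (a).

(c) Each relation of $H(f)$ is a homogeneous relation of $H(f_0)$ plus terms of higher degree in the coordinates of $\Ga$. Suppose that $H(f_0)$ vanishes above degree $e$, and that $\mu_0$ kills its augmentation ideal. By successive approximation, all series of order greater than $e$ vanish in $H(f)$, and $\mu=\mu_0^e$ kills the augmentation ideal.
\end{proof}

\section{Simultaneous resolutions}\label{sec:res}

A family of rational double points can be resolved simultaneously after a finite base change. In~\ref{ss:cover} we recall the description of this base change in mixed characteristic. In~\ref{ss:equi} we show that the locus where all exceptional curves survive is given by the construction $H$. In~\ref{ss:div} we study the divisors along which a single cycle survives. They form a non-linear version of the Weyl arrangement.

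\subsection{The Weyl group cover}\label{ss:cover}
Fix a prime $p$, and let $X$ and $Y$ be defined over $\Fp$. Choose $N\ge0$ such that the Tjurina algebra $\Fp[x,y,t]/(f_0,\partial f_0)$ vanishes in weights greater than $d+N$. Put
\[
A=\Z_p[[u_m : |m|\le d+N]],\qquad \deg u_m=d-|m|,\qquad \ff=f_0+\sum u_m m .
\]
Then $\ff=0$ is a versal deformation of $X$. Let $Q$ be an Artin local $\Z_p$-algebra with residue field $\Fp$. Consider the set of pairs consisting of a local homomorphism $A\to Q$ and an isomorphism class of liftings $Y_Q\to X_Q$ of $Y\to X$, with $Y_Q$ flat over $Q$.

\begin{thm}[{Artin \cite{Ar74}, Shepherd-Barron \cite[Theorem~2.10]{SB21}}]\label{thm:SB}
This functor is pro-represented by a power series ring $\tA$ over $\Z_p$. The group $W$ acts faithfully on $\tA$, and $\tA^W=A$. For $\al\in\Phi_+$, the fixed locus of $s_\al$ is a divisor $D_\al$, smooth over $\Z_p$, and it is the locus over which the curve $C_\al$ lifts. The divisors $D_{\al_1},\dots,D_{\al_l}$ are transverse over $\Z_p$.
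\end{thm}

In particular, $\tA$ is free of rank $|W|$ over $A$. Every exceptional curve in a fibre specializes to some $C_\al$. So the fibres of $\Spec\tA[[x,y,t]]/(\ff)$ are non-singular away from $\bigcup D_\al$, and there $A\to\tA$ is \'etale (see \cite[\S2]{SB21}). Over the generic point of $D_\al$ there is one singular point, which is a node.

By functoriality, $\Gm$ and the formal completion of $\Ga$ act on $\tA$ and preserve every $D_\al$. Here $g\in\Ga$ replaces an equation $f$ by $f\circ g^{-1}$ and leaves $Y_Q$ unchanged. The Euler derivation of $A$ has only one extension to $\tA$, so $W$ preserves the grading.

Choose homogeneous equations $b_i$ of $D_{\al_i}$, and put $\fb=(b_1,\dots,b_l)$. \emph{The elements $b_i$ have degree $1$.} Indeed, the normal space to $D_{\al_i}$ at the closed point is $H^1(C,\mathcal N)$, where $C=C_{\al_i}$ and $\mathcal N$ is its normal bundle. Contraction with $\omega$, followed by the trace $H^1(C,\Omega^1_C)\to\Fp$, is a coordinate on this line, and it has the same degree as $\omega$.

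\subsection{The equisingular locus}\label{ss:equi}
Let $u_m^+\in A[[\Ga]]$ be the coefficients of $\ff\circ g-f_0$. They can replace the $u_m$ as variables. Therefore
\begin{equation}\label{eq:Hff}
H(\ff)=\Z_p[[\Ga]][[u_m^+ : d\le|m|\le d+N]].
\end{equation}

\begin{prop}\label{prop:equi}
There is a graded $\Ga$-equivariant isomorphism of $A$-algebras $\tA/\fb\simeq H(\ff)$.
\end{prop}

\begin{proof}
Put $\fq=A\cap\fb$. Both rings are regular, and we show that both are the normalization of $A/\fq$.

Each $s_{\al_i}$ is the identity modulo $b_i$, so $W$ acts trivially on $\tA/\fb$. Hence $|W|z\equiv\sum_w w(z)\in A$ modulo $\fb$ for all $z\in\tA$. So $\tA/\fb$ is finite and birational over $A/\fq$.

Let $\fp=(u_m:|m|<d)$. The non-leading coefficients of the polynomial $\prod_w(T-w(b_i))\in A[T]$ have positive degree, so they lie in $\fp$. Thus $\fb\subset\sqrt{\fp\tA}$, and $\fq\subset\fp$ by lying over. In the coordinates~\eqref{eq:Hff}, the map $A\to H(\ff)$ is the coaction $A\to A[[\Ga]]$ followed by reduction modulo $\fp$. Since $\fq$ is $\Ga$-stable, this map kills $\fq$.

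We have $H(\ff)/(u_m)_m=H(f_0)\otimes\Z_p$. By Lemma~\ref{lem:H}(b) and Nakayama's lemma, $H(\ff)$ is finite over $A/\fq$, of generic rank at most $1$. By Lemma~\ref{lem:H}(a), both domains have dimension $\dim A-l$. So $A/\fq\to H(\ff)$ is injective and birational.

The isomorphism is equivariant because an action has at most one extension to the normalization.
\end{proof}

\begin{cor}\label{cor:sub}
Let $A'$ be the quotient of $A$ by a set of variables $u_m$ with $|m|\ge d$, such that the resulting family $\ff'$ is $\Ga$-stable. Then $\tA'=\tA\otimes_AA'$ is a power series ring over $\Z_p$. As its variables one can take $b_1,\dots,b_l$, together with homogeneous lifts of the coordinates of $\Ga$ and of the remaining $u_m^+$.
\end{cor}

\begin{proof}
These elements generate $\tA'$ topologically, because $\tA'/\fb=H(\ff')$. Their number equals the number of variables of $A'$, and $\tA'$ is finite and free over $A'$.
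\end{proof}

\subsection{The root divisors}\label{ss:div}
Let $o\colon\tA\to H(\ff)\to\Z_p$ be the origin of the coordinates~\eqref{eq:Hff}. It is fixed by $W$. So $M=\fb\otimes_{\tA,o}\Z_p$ is a $W$-module, with basis $b_1,\dots,b_l$.

\begin{lem}\label{lem:linear}
One can choose equations $b_\al$ of the divisors $D_\al$, homogeneous of degree $1$, and an isomorphism of $W$-modules $M\simeq\La\otimes\Z_p$ which sends $b_\al$ to $\al$. Moreover:
\begin{itemize}
\item[(a)] $s_\al(b_\al)/b_\al\equiv-1$ modulo $b_\al$, and the inertia group of $D_\al$ is $\{1,s_\al\}$.
\item[(b)] Let $\al,\be$ be the simple roots of the intersection of $\Phi$ with a plane. Then $b_\al,b_\be$ are part of a system of variables of $\tA$. If $\al+\be$ is a root, then $b_{\al+\be}=e b_\al+e' b_\be$ with units $e,e'$.
\end{itemize}
\end{lem}

\begin{proof}
Write $s_i=s_{\al_i}$. We have $s_i(b_i)/b_i\equiv\pm1$ modulo $b_i$. The sign is $-1$, since an involution in characteristic zero which is trivial on the associated graded ring is trivial.

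In $M$ we have $s_i(b_j)=b_j-c_{ij}b_i$, with $c_{ii}=2$. If $i\ne j$ are not adjacent, then $s_i$ preserves $D_{\al_j}$, so $c_{ij}=0$. If they are adjacent, then $s_is_j$ has order $3$ and determinant $1$ on the span of $b_i,b_j$. Its trace is then $-1$, so $c_{ij}c_{ji}=1$. The Dynkin diagram is a tree, so after rescaling the $b_i$ by units the matrix $(c_{ij})$ is the Cartan matrix. Now put $b_\al=w(b_i)$ for some $w,i$ with $\al=w\al_i$.

An element $w$ of the inertia group of $D_\al$ satisfies $(w-1)M\subset\Z_p\al$. This gives (a). The pair in (b) is conjugate to a pair of simple roots. The element $b_{\al+\be}$ is a unit multiple of $s_\al(b_\be)\in b_\be+b_\al\tA$, and the images in $M$ show that $e,e'$ are units.
\end{proof}

All $D_\al$ have the same image in $\Spec A$. Let $\de\in A$ be its prime equation, and put
\[
J=A[[x,y,t]]/(\ff,\partial_x\ff,\partial_y\ff,\partial_t\ff).
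\]
Derivations are continuous and $\Z_p$-linear. Part (c) below is Saito's theorem on the freeness of the discriminant \cite{Sa80}; we check that it holds over $\Z_p$.

\begin{lem}\label{lem:disc}
\begin{itemize}
\item[(a)] For an $A$-basis $(z_i)$ of $\tA$, the determinant of $(w(z_i))_{w,i}$ is a unit multiple of $\prod_{\al>0}b_\al^{|W|/2}$.
\item[(b)] The ring $J$ is regular, and it is the normalization of $A/\de$.
\item[(c)] There are $\operatorname{rk}\Der(\tA)$ derivations of $\tA$ which preserve all the ideals $(b_\al)$, and whose determinant is a unit multiple of $\prod_{\al>0} b_\al$.
\end{itemize}
\end{lem}

\begin{proof}
The cover is ramified only along the $D_\al$. There the ramification index is $2$ and the residue characteristic is zero. So, up to units, its Jacobian is $\prod b_\al$ and $\de=\prod b_\al^2$. The square of the determinant in (a) is the norm of the Jacobian, which proves (a).

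The four equations of $J$ can be solved for $u_1,u_x,u_y,u_t$, so $J$ is a power series ring. It is finite over $A$, with support $\{\de=0\}$. Its fibre at the generic point of the support is the Tjurina algebra of a node, which has dimension one. This proves (b).

The map $\Der(A)\to J$, $\theta\mapsto\theta(\ff)$, is onto by the choice of $N$. As $J$ is Cohen--Macaulay of codimension one over $A$, the kernel $\Theta$ is free. By (b), the inclusion $\Theta\subset\Der(A)$ has determinant $\de$.

Write $\de=a\ff+\sum_z c_z\partial_z\ff$. Differentiating in $x,y,t$ shows that the Hessian matrix kills the vector $(c_z)$ in $J$. The Hessian is non-zero in the domain $J$, so $c_z=0$ in $J$. Hence $\theta(\de)=a\theta(\ff)$ in $J$, and $\Theta$ preserves $(\de)$.

A derivation preserving the branch divisor extends across a tamely ramified divisor and preserves it. Since $\tA$ is normal, a basis of $\Theta$ extends to derivations of $\tA$ preserving each $(b_\al)$. Their determinant is $\de$ divided by the Jacobian.
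\end{proof}

\section{Structure algebras and resolutions}\label{sec:main}

We now have two arrangements of divisors indexed by the positive roots: $b_\al=0$ in $\Spf\tA$, and $x_\al=0$ in $\Spf S$. We first show that a map which matches them identifies $\Spf\SA$ with the scheme of simultaneous resolutions of the induced family of surfaces. The map need not be $W$-equivariant. We then construct such a map for every formal group law.

\subsection{Adapted homomorphisms}
Let $R$ be as in~\eqref{eq:R}. Let $\fa_j\subset R$ be the ideal generated by the elements of degree at most $-j$, and put $\fa_\infty=0$. As $G$ is adjoint, $S=R[[x_{\al_1},\dots,x_{\al_l}]]$.

\begin{dfn}
A graded local homomorphism $\psi\colon\tA\to S/\fa_jS$ is \emph{adapted} if $\psi(b_\al)$ is a unit multiple of $x_\al$ for every $\al\in\Phi_+$.
\end{dfn}

\begin{thm}\label{thm:structure}
Let $\psi\colon\tA\to S$ be adapted. Then
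\[
S\otimes_A\tA\longrightarrow\SA,\qquad s\otimes z\longmapsto\big(s\,\psi(w(z))\big)_w
\]
is an isomorphism, and it takes the ideal generated by $1\otimes\fb$ to the ideal generated by $c(I)$. Consequently $\widehat\SA\simeq H(f)$ for $f=\ep\psi(\ff)$.
\end{thm}

\begin{proof}
The image lies in $\SA$ because $s_\al$ is the identity modulo $b_\al$. Both sides are free of rank $|W|$. Localizing at primes of height one shows that the inclusion $\SA\subset\bigoplus_WS$ has determinant $\prod x_\al^{|W|/2}$, up to a unit. By Lemma~\ref{lem:disc}(a), the map $S\otimes_A\tA\to\bigoplus_WS$ has the same determinant. So we have an isomorphism.

Fix $i$, and consider the units $e_w=\psi(w(b_i))/x_{w\al_i}$ of $S$. We claim that $e_{s_\be w}\equiv e_w$ modulo $x_\be$. If $w\al_i\neq\pm\be$, then the two numerators are congruent, and the two denominators are congruent and non-zero in the domain $S/x_\be$. If $w\al_i=\pm\be$, then replacing $w$ by $s_\be w$ multiplies both numerator and denominator by units congruent to $-1$, by Lemma~\ref{lem:linear}(a). Thus $(e_w)$ is a unit of $\SA$, and $1\otimes b_i$ generates the same ideal as $c(x_{\al_i})$.

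It follows that $\widehat\SA=R\otimes_A\tA/\fb$. By Proposition~\ref{prop:equi} this is $R\otimes_AH(\ff)=H(f)$.
\end{proof}

\subsection{Lifting the arrangement}
Put $S_0=S/\fa_1S=\Z_p[[\al_1,\dots,\al_l]]$. Take the variables of $\tA$ given by Corollary~\ref{cor:sub} with $A'=A$. Define $\psi_1\colon\tA\to S_0$ by sending $b_i$ to $\al_i$ and the other variables to zero. Then $\ep\psi_1=o$. The element $\psi_1(b_\al)$ has degree $1$, so it equals $\al$ by Lemma~\ref{lem:linear}. Thus $\psi_1$ is adapted.

\begin{prop}\label{prop:lift}
Every adapted homomorphism $\tA\to S/\fa_jS$, $j\ge1$, lifts to an adapted homomorphism $\tA\to S$.
\end{prop}

\begin{proof}
By completeness it is enough to pass from $j$ to $j+1$. Regard $S_0$ as an $\tA$-algebra through the given map, and consider
\[
\partial\colon\Der(\tA,S_0)\longrightarrow\bigoplus_{\al>0}S_0/\al,\qquad \xi\longmapsto(\xi(b_\al))_\al .
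\]
Choose any graded lift $\psi\colon\tA\to S/\fa_{j+1}S$. The class $r_\al$ of $\psi(b_\al)$ modulo $x_\al$ lies in $S_0/\al\otimes\fa_j/\fa_{j+1}$. The other lifts are $\psi+\xi$ with $\xi\in\Der(\tA,S_0)\otimes\fa_j/\fa_{j+1}$, and they change $r=(r_\al)$ by $\partial\xi$. It suffices to prove that $r$ lies in the image of $\partial$. Indeed, $\xi$ can then be chosen homogeneous, and the ratios $\psi(b_\al)/x_\al$ are units because they are units modulo $\fa_1$. We omit the free $\Z_p$-module $\fa_j/\fa_{j+1}$ from the notation.

\emph{The kernel of $\partial$ is free.} The derivations of Lemma~\ref{lem:disc}(c) span a free submodule $K\subset\ker\partial$, with determinant $\prod\al$ in $\Der(\tA,S_0)$. So $K$ has colength one at each prime $(\al)$, and colength zero at the other primes of height one. The map $\partial$ is non-zero at each $(\al)$. Hence $K=\ker\partial$ at all primes of height one, and therefore everywhere.

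It follows that the cokernel of $\partial$ has projective dimension at most $2$. So its associated primes have height at most $2$, and it suffices to show that $r$ lies in the image at each such prime $\fp$.

If $\fp$ contains two positive roots, then it is generated by them. The roots in $\fp$ thus form a subsystem of rank at most two. If $\fp$ contains at most two positive roots, then $\partial_\fp$ is onto by Lemma~\ref{lem:linear}(b).

Otherwise the positive roots in $\fp$ are $\al,\be,\al+\be$. Since $b_\al,b_\be$ are variables, we can change $\psi$ so that $r_\al=r_\be=0$. Then $\psi(b_{\al+\be})\in(x_\al,x_\be)$ by Lemma~\ref{lem:linear}(b). Also $x_{\al+\be}=F(x_\al,x_\be)\in(x_\al,x_\be)$. So $r_{\al+\be}$ vanishes modulo $(\al,\be)$, which means that it is a multiple of $\al$. Now the derivation $\al\cdot\partial/\partial b_\al$ has components $0$, $0$ and a unit times $\al$ at the three roots. Hence $r$ lies in the image of $\partial_\fp$.
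\end{proof}

\subsection{The cohomology of the group}
We can now prove the main result.

\begin{thm}\label{thm:main}
Let $G$ be a split adjoint group of type $A$, $D$ or $E$. There is a polynomial
\[
f_\Omega=f_0+\sum_{|m|>d}c_m m,\qquad c_m\in\LL^{d-|m|},
\]
with the following property. For every oriented cohomology theory $\hh$ there is an isomorphism of graded $\hh(pt)$-algebras
\[
\hh(G)\simeq H(f_\hh),
\]
where $f_\hh$ is the image of $f_\Omega$ under $\LL\to\hh(pt)$.
\end{thm}

\begin{proof}
Both sides commute with base change, so let $\hh=\Omega$. Fix $p$. Let $R$ be as in~\eqref{eq:R}, where the $a_i$ are sufficiently many polynomial generators of $\LL$ and the others are set to zero. Lift $\psi_1$ to an adapted $\psi\colon\tA\to S$, and put $f_p=\ep\psi(\ff)$. The map $\ep\psi$ is graded and reduces to $o$. So $f_p$ has the stated form, with coefficients in $\LL\otimes\Z_p$. Theorem~\ref{thm:structure} and~\ref{ss:structure} give $\Omega(G)\otimes\Z_p\simeq H(f_p)$.

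By Lemma~\ref{lem:H}(c), the ring $H(f)$ depends only on $f$ modulo $\mu$. By the Chinese remainder theorem there is $f_\Omega$ over $\LL$ which is congruent modulo $\mu$ to every $f_p$. Then $\Omega(G)$ and $H(f_\Omega)$ become isomorphic over each $\Z_p$. Each of them is the direct sum of $\LL$ and its torsion ideal, and this ideal is the product of its primary components. So the isomorphisms glue.
\end{proof}

\subsection{The coproduct}
For the additive law the whole Hopf algebroid of \cite{LXZ} can be described by substitutions.

\begin{thm}\label{thm:hopf}
Let $G$ be a split adjoint group of type $A$, $D$ or $E$. There is an isomorphism of group schemes over $\Z$
\[
\Spec\CH(G)\simeq\{g\in\Ga\mid f_0\circ g=f_0\},
\]
compatible with the gradings.
\end{thm}

\begin{proof}
As above, it suffices to work over $R=\Z_p$, with $S=S_0$. Apply Corollary~\ref{cor:sub} to $A'=A/(u_m:|m|\ge d)$. All variables of $\tA'$ have positive degree. So the degree one part of $\fb\tA'$ is $M=\La\otimes\Z_p$, and we get a $W$-equivariant inclusion $S\subset\tA'$. The group $\Ga$ preserves $\fb$ and has coordinates of positive degree, so it fixes $M$ and $S$.

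The map $\psi\colon\tA'\to S$ which kills the variables other than the $b_i$ is a retraction, and it is adapted. It gives a family $f_\tau$ of polynomials, $\tau\in\Spf S$. Consider the action map $\widehat\Ga\times\Spf S\to\Spf\tA'$. It is a morphism of formally smooth schemes over $\Spf S$, and by Proposition~\ref{prop:equi} it is an isomorphism over the origin. So it is an isomorphism. Theorem~\ref{thm:structure} now gives
\[
\Spf\SA=\{(\tau,g,\tau')\mid f_\tau\circ g=f_{\tau'}\}.
\]
The projection to $\tau'$ is the characteristic map, since $\psi(w(\lambda))=w(\lambda)$ for $\lambda\in M$.

The composition $(\tau,g,\tau')(\tau',g',\tau'')=(\tau,gg',\tau'')$ defines a ring homomorphism $\SA\to\SA\hotimes\SA$ satisfying~\eqref{eq:cop}. Hence it is $\De$. Setting $\tau=\tau'=0$ proves the theorem.
\end{proof}

\section{Explicit equations in type $E$}\label{sec:brauer}

The coefficients of $f_\Omega$ were obtained by an inductive construction. By Proposition~\ref{prop:lift}, to determine them we only need an adapted map modulo $\fa_{N+1}$. We obtain one by compactifying our surfaces to degenerate K3 surfaces. The formal Brauer group of Artin--Mazur \cite{AM77} supplies the formal group law. The obstructions to extending line bundles supply the classes $x_\al$.

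\subsection{Periods}
Let $\Phi$ be of type $E$. Let $A'$ be the quotient of $A$ which keeps the variables $u_m$ with $m=x^iy^jt^k$ and $4i+6j+k\le12$. These include all monomials of weight less than $d$, and the family $\ff'$ is $\Ga$-stable. So Corollary~\ref{cor:sub} applies. Let $\be_n\in A'$ be the coefficient of $(xyt)^{n-1}$ in $(\ff')^{n-1}$.

\begin{prop}\label{prop:periods}
The series $\sum_{n\ge1}\be_n\tau^n/n$ is the logarithm of a formal group law $F'$ over $A'$. There are elements $\pi_\lambda\in\tA'$, $\lambda\in\La$, homogeneous of degree $1$, such that $\pi_{\lambda+\lambda'}=F'(\pi_\lambda,\pi_{\lambda'})$ and $\pi_\al$ is a unit multiple of $b_\al$ for all $\al\in\Phi_+$.
\end{prop}

\begin{proof}
The first claim is Stienstra's computation \cite{St87}, which we repeat in a weighted projective space. Homogenize $\ff'$ to a form $\bar f(x,y,t,s)$ of degree $12$ on $P=\PP(4,6,1,1)$. It defines a flat family $\bar X$ over $A'$, with ideal sheaf $\mathcal I\simeq\OO(-12)=\omega_P$. The sheaf $\OO_P$ has no higher cohomology. The only cohomology of $\mathcal I$ is $H^3$, which is free on the \v Cech class $\bar f/xyts$. For a nilpotent $A'$-algebra $\fm$, d\'evissage gives
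\[
H^2(\bar X,1+\fm\otimes\OO)\simeq H^3(P,1+\fm\otimes\mathcal I),
\]
and shows that $\tau\mapsto1-\tau\bar f/xyts$ is a bijection from $\fm$ to this group. This defines $F'$. The class of $(\bar f/xyts)^n$ in $H^3(P,\mathcal I)$ is $\be_n$ times the generator, which gives the logarithm.

Now let $\tA'\to Q$ be a point with values in an Artin local ring $(Q,\fm)$. Gluing $Y_Q$ to the complement of the origin in $\bar X_Q$ gives a surface $\bar Y_Q$, with closed fibre $\bar Y$. The singularity is rational, so
\[
H^2(\bar Y_Q,1+\fm\OO)=H^2(\bar X_Q,1+\fm\OO)=F'(\fm).
\]
Let $\pi_\lambda$ be the image of $\OO(C_\lambda)$ under the connecting homomorphism $\Pic\bar Y\to H^2(\bar Y_Q,1+\fm\OO)$. It is natural in $Q$, so it defines an element of $\tA'$. It is additive in $\lambda$. It has degree $1$ because the construction is $\Gm$-equivariant and $\ff'/xyt$ has degree $-1$.

Over $D_\al$ the curve $C_\al$ lifts, and so does its line bundle. Hence $b_\al$ divides $\pi_\al$. It remains to show that $\pi_\al$ is non-zero on the tangent space of $\tA'/p$.

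Let $\al$ be simple, and put $C=C_\al$. A tangent vector transverse to $D_\al$ gives a non-zero obstruction in $H^1(C,\mathcal N)$ to lifting $C$. Up to sign, the obstruction to lifting $\OO(C)$ is its image under the first map of the exact sequence
\[
H^1(C,\mathcal N)\longrightarrow H^2(\bar Y,\OO)\longrightarrow H^2(\bar Y,\OO(C)).
\]
The integral surface $\bar Y$ has trivial dualizing sheaf. So the last group is dual to $H^0(\OO(-C))=0$, and the first map is an isomorphism of lines. Thus the claim holds for simple roots. The differentials of the $\pi_{\al_i}$ are then linearly independent, and additivity gives the claim for all roots.
\end{proof}

\subsection{The equations}
For each torsion prime $p$ of $G$, consider the polynomial $f=f_0+\sum_{i=1}^nv_im_i$ with $f-f_0$ as follows:
\[
\begin{array}{c|l|l|l}
 & p=2 & p=3 & p=5\\ \hline
E_6 & v_1xyt & v_1x^2t^2 & \\
E_7 & v_1xyt+v_2yt^3+v_3yt^4 & v_1x^2t^2 & \\
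E_8 & v_1xyt+v_2yt^3+v_3xyt^2 & v_1x^2t^2+v_2x^2t^3 & v_1xt^4
\end{array}
\]
Define $v_i\in\LL\otimes\Q$ by requiring that, for $k=p^i-1$ and $i\le n$, the coefficient of $(xyt)^k$ in $f^k$ be the class $[\PP^k]$. Explicitly,
\begin{align*}
p=2:&\quad [\PP^1]=v_1,\qquad [\PP^3]=v_1^3+6v_2,\\
&\quad [\PP^7]=v_1^7+210v_1^4v_2+630v_1v_2^2+420v_3;\\
p=3:&\quad [\PP^2]=2v_1,\qquad [\PP^8]=70v_1^4+840v_2;\\
p=5:&\quad [\PP^4]=12v_1.
\end{align*}
Recall that the universal law over $\LL_{(p)}$ is strictly isomorphic to the $p$-typical law with logarithm $\sum[\PP^{p^i-1}]\tau^{p^i}/p^i$. The latter is defined over the Brown--Peterson subring $BP^*$. In terms of the $v_i$, Hazewinkel's generators of $BP^*$ are
\[
v_1,\ \ 3v_2,\ \ 105v_3+153v_1v_2^2+51v_1^4v_2;\qquad 2v_1,\ \ 280v_2+18v_1^4;\qquad 12v_1
\]
for $p=2,3,5$ respectively. So $v_1,\dots,v_n$ lie in $BP^*$, and they can be completed to a system of polynomial generators $v_i$ of degrees $1-p^i$.

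\begin{thm}\label{thm:explicit}
Let $G$ be split adjoint of type $E_6$, $E_7$ or $E_8$, and let $p$ and $f$ be as in the table. Then $\Omega(G)_{(p)}\simeq H(f)$ as graded $\LL_{(p)}$-algebras. At the other primes $\Omega(G)_{(p)}=\LL_{(p)}$.
\end{thm}

\begin{proof}
At the other primes $\CH(G)$ has no torsion \cite{Ka85}, and Nakayama's lemma applies.

Fix $p$ as in the table. The ring $\widehat\SA$ depends only on the isomorphism class of $F$. So we may take the $p$-typical law over $R=\Z_p[[v_1,\dots,v_r]]$, with $r$ large. In the Tjurina algebra of $f_0$ modulo $p$, the top weight is that of $m_n$, with one exception: for $(E_8,2)$ it is $|xyt^3|=d+13$. Hence we can take $N=p^{n+1}-2$.

Replace $F'$ by its $p$-typification, and the $\pi_\lambda$ by their images under the strict isomorphism. Let $\chi\colon BP^*\to A'$ classify this law. It sends $[\PP^{p^i-1}]$ to $\be_{p^i}$. Consider the following homogeneous elements of $\tA'$:
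\begin{itemize}
\item[(i)] $\pi_{\al_1},\dots,\pi_{\al_l}$;
\item[(ii)] $\chi(v_1),\dots,\chi(v_n)$;
\item[(iii)] lifts of the coordinates of $\Ga$, and of the $u_m^+$ with $m\notin\{m_1,\dots,m_n\}$.
\end{itemize}
By Corollary~\ref{cor:sub} and Proposition~\ref{prop:periods}, the quotient of $\tA'$ by (i) and (iii) is $\Z_p[[u_{m_1},\dots,u_{m_n}]]$. There $\ff'$ becomes $f_0+\sum u_{m_i}m_i$, and so $\chi(v_i)$ becomes $u_{m_i}$, by the definition of the $v_i$. Thus (i)--(iii) is a system of variables of $\tA'$.

Define $\psi'\colon\tA\to\tA'\to S$ by sending (i) to the $x_{\al_i}$, (ii) to the $v_i$, and (iii) to zero. Then $\ep\psi'(\ff)=f$. For $i>n$ the element $\psi'\chi(v_i)$ has degree at most $-N-1$, so it lies in $\fa_{N+1}S$. Hence modulo $\fa_{N+1}$ the map $\psi'$ takes $F'$ to $F$, and therefore $\pi_\al$ to $x_\al$ for every root. So $\psi'$ is adapted modulo $\fa_{N+1}$.

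Lift this reduction to an adapted $\psi\colon\tA\to S$. All $u_m$ have degree at least $-N$, so $\ep\psi(u_m)=\ep\psi'(u_m)$. Thus $\ep\psi(\ff)=f$, and Theorem~\ref{thm:structure} gives the isomorphism over $\Z_p$. It descends to $\Z_{(p)}$ because the augmentation ideals are torsion.
\end{proof}

\begin{rem}
Put one $v_i$ equal to $1$ and the others equal to $0$. Modulo $p$, the table then gives non-taut rational double points from Artin's list \cite{Ar77}. For $(E_8,2)$, the heights $i=1,2,3$ give $E_8^4$, $E_8^3$, $E_8^2$. This agrees with Matsumoto's relation \cite{Ma19} between the height of a K3 surface and the types of its singular points.
\end{rem}

\section{The remaining groups}\label{sec:rest}

We complete the list of simple groups. The simply connected group $E_7$ is obtained from $E_8$ by restriction to a Levi subgroup. The other exceptional groups and the groups of types $A$ and $C$ are known, and we only recall the answers. For the orthogonal groups we give a direct argument on the moment graph, which covers all isogeny types at once.

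\subsection{Exceptional groups}
We use the coordinates~\eqref{eq:g}.

\begin{prop}\label{prop:e7}
Under the isomorphisms of Theorem~\ref{thm:explicit},
\[
\Omega(E_7^{sc})_{(p)}\simeq\Omega(E_8)_{(p)}/(g_6,g_{10},g_{15}).
\]
\end{prop}

\begin{proof}
Let $\vartheta$ be the highest root of $E_8$. Its stabilizer $W'$ is the Weyl group of a Levi subgroup with derived group $E_7^{sc}$. Let $\SA'\subset\bigoplus_{W'}S$ be the structure algebra of this Levi subgroup. Its double quotient is $\Omega(E_7^{sc})\otimes_\LL R$. The map $\SA\to\SA'$ is onto, being restriction to a Schubert variety. The determinant of $\SA'\subset\bigoplus_{W'}S$ is prime to $x_\vartheta$, so $\SA'/x_\vartheta$ embeds in $\bigoplus_{W'}S/x_\vartheta$.

By Lemma~\ref{lem:disc}(b), the ring $J$ embeds in the regular ring $\tA/b_\vartheta$. The decomposition group of $D_\vartheta$ is $W'\times\{1,s_\vartheta\}$. So $W'$ fixes $J$, and $\tA/b_\vartheta$ is free of rank $|W'|$ over $J$. The isomorphism of Theorem~\ref{thm:structure} therefore induces a surjection
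\[
S/x_\vartheta\otimes_J\tA/b_\vartheta\longrightarrow\SA'/x_\vartheta
\]
of free modules of equal rank, that is, an isomorphism. Hence the double quotient of $\SA'$ is $R\otimes_JH(\ff)$.

The $A$-algebra $J$ is generated by $x,y,t$. They have positive degree, so they map to zero in $R$. We find their images in $H(\ff)$. Since $W$ acts trivially on $\tA/\fb$, only one geometric point of $\Spec\tA$ lies over a geometric generic point of $\Spec A/\fq$. The same then holds for $\Spec J$. So there is only one $A$-algebra map $J\to H(\ff)$. The point $g(0)=(g_{10},g_{15},g_6)$ is a singular point of $\ff$, so it gives this map.
\end{proof}

The cases left are $(G_2,2)$, and $(F_4,p)$, $(E_6^{sc},p)$ for $p=2,3$. For these, Yagita \cite[Theorem~5.1]{Ya05} (see also \cite[Example~9.2]{PS}) proved that
\[
\Omega(G)_{(p)}\simeq\LL_{(p)}[a]/(pa,v_1a,a^p),\qquad\deg a=p+1.
\]

\subsection{Types $A$ and $C$}
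From now on $R=\hh(pt)$. The ring $\hh(G/B)$ is generated by the Chern roots of the tautological flag, subject to the triviality of the total Chern class. Killing the classes of the roots makes all Chern roots equal. This gives the standard formulas
\[
\hh(SL_n/\mu_k)=R[[a]]\Big/\Big(k\cdot_Fa,\ \tbinom{n}{i}a^i\ \ (1\le i\le n)\Big),
\]
$\hh(Sp_{2n})=R$ and $\hh(PSp_{2n})=\hh(SL_{2n}/\mu_2)$.

\subsection{Types $B$ and $D$}
Let $\bar z$ be the formal inverse of $z$, and put $q=z\bar z$. Then $R[[z]]$ is free over $R[[q]]$, with basis $1,\bar z$. We call a Laurent series in $z$ \emph{regular} if it has no negative powers.

Over an $R$-algebra with a nilpotent ideal, consider the group of Laurent series congruent to $1$ modulo that ideal. Let $\mathcal P$ be its quotient by the regular series and the series in $q$ which it contains. We extend $\mathcal P$ to adic rings by passing to the limit. By successive approximation, every class in $\mathcal P$ has a unique representative
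\[
1+\bar z\ga,\qquad \ga=\ga_1q^{-1}+\ga_3q^{-2}+\ga_5q^{-3}+\cdots .
\]
The series $q-\zeta\bar\zeta$ is a regular unit times $(z-\zeta)(z-\bar\zeta)$. Therefore
\begin{equation}\label{eq:inv}
(1-\zeta/z)(1-\bar\zeta/z)=1\quad\text{in }\mathcal P .
\end{equation}
After a finite free extension, every series in our group is a regular series times a product $\prod(1-\zeta_j/z)$. Let $\sigma$ be the formal sum of the $\zeta_j$. For a series in $q$ the $\zeta_j$ come in pairs $\zeta,\bar\zeta$, so $\sigma$ is a function on $\mathcal P$.

Let $R_\ga$ be the quotient of $R[\ga_1,\ga_3,\dots]$ by all monomials of degree greater than $n^2$, where $\deg\ga_i=i$. Put
\[
\eta=\frac{\ga}{1+\bar z\ga},\qquad \rho=1+(z-\bar z)\eta=\frac{1+z\ga}{1+\bar z\ga}.
\]
Let $OG$ be a component of the Grassmannian of maximal isotropic subspaces of a split quadratic form of dimension $2n$, $n\ge3$.

\begin{thm}\label{thm:orth}
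We have $\hh(OG)=R_\ga/(z^n\eta\text{ is regular})$, and
\[
\hh(PSO_{2n})=\hh(OG)[[a]]\big/\big(2\cdot_Fa,\ \ (z-a)^n\text{ divides }z^n\rho\big).
\]
The ring of $SO_{2n}$ and of $SO_{2n-1}$ is obtained from it by setting $a=0$. The ring of $Spin_{2n}$ and of $Spin_{2n-1}$ is obtained by setting $a=\sigma=0$. In these four cases the coproduct is induced by the multiplication of $\mathcal P$. For even $n$, the ring of the half-spin group is obtained by setting $\sigma=0$.
\end{thm}

\begin{proof}
We may take $R=\LL$. Use the torus of $SO_{2n}$, with standard characters $e_i$, and write $x_i=x_{e_i}$. The fixed points of $OG$ are indexed by the subsets $K\subset\{1,\dots,n\}$ of even size. By \cite{CZZ15,CZZ19}, the ring $\hh_T(OG)\subset\SA$ consists of the tuples $(z_K)$ such that $z_K\equiv z_{K'}$
\begin{itemize}
\item modulo $x_i-x_j$, if $K'$ is obtained from $K$ by replacing $i$ with $j$;
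\item modulo $x_i-\bar x_j$, if $K'=K\sqcup\{i,j\}$.
\end{itemize}
Let $1+\bar z\ga_K$ represent the class of $\prod_{i\in K}(1-x_i/z)$. By~\eqref{eq:inv} and the uniqueness of representatives, the coefficients of the $\ga_K$ satisfy these congruences. So they define classes $\ga_i\in\hh_T(OG)$.

Up to a factor which is a series in $q$, the series $1+\bar z\ga_K$ equals $\varphi=v\prod_{K}(1-x_i/z)$, with $v$ a regular unit. Write $\varphi=\varphi_0+\bar z\varphi_1$, with $\varphi_0,\varphi_1$ series in $q$. As $|K|$ is even, they lie in $q^{-|K|/2}S[[q]]$. We have $\eta_K=\varphi_1/\varphi$ and $\rho_K=\varphi(\bar z)/\varphi(z)$. Hence $\eta_K\prod_{i=1}^n(z-x_i)$ is regular, and $\rho_K\prod_{i=1}^n(z-x_i)$ is a regular unit times
\[
\prod_{i\in K}(z-\bar x_i)\prod_{i\notin K}(z-x_i).
\]
Let $\xi_i$ be the Chern roots of the tautological bundle. We conclude that over $\hh(OG)$ the series $z^n\eta$ is regular, and that $z^n\rho$ is a regular unit times $\prod(z-\xi_i)$. If $w\in W$ corresponds to $K$ and $\varpi=\frac12\sum e_i$, then $\sum_Ke_i=\varpi-w\varpi$. So $\sigma$ is the first Chern class of the weight $-\varpi$.

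We have obtained a map $R_\ga/(z^n\eta\text{ is regular})\to\hh(OG)$. Consider it for the additive law, and write $z\eta=\sum_{i\ge1}y_iz^{-i}$. Since $\rho=1+2z\eta$, the $2y_i$ are the Chern classes of the tautological bundle up to sign. The condition that $z\ga=z\eta/(1+z\eta)$ be odd in $z$ reads
\[
y_{2i}+\sum_{0<j<2i}(-1)^jy_jy_{2i-j}=0,
\]
and regularity means $y_i=0$ for $i\ge n$. This is the standard presentation of $\CH(OG)$ \cite[\S86]{EKM}. As $\Omega(OG)$ is free over $\LL$, the graded Nakayama lemma shows that our map is an isomorphism.

The variety $G/B$ is the flag bundle of the tautological bundle on $OG$. The root lattice is generated by the $e_i-e_j$ and $2e_1$. Killing their classes sets all $\xi_i$ equal to one element $a$ with $2\cdot_Fa=0$, which gives $\hh(PSO_{2n})$. The other character lattices are obtained by adjoining $e_1$, $\varpi$ or both. The maximal isotropic Grassmannian in dimension $2n-1$ is again $OG$, and the two tautological bundles differ by a trivial line bundle. This gives the claims for $SO_{2n-1}$ and $Spin_{2n-1}$.

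Finally, by~\eqref{eq:inv} the homomorphism $\Z^n\to\mathcal P(S)$, $e_i\mapsto1-x_i/z$, is $W$-equivariant. The class $[\ga_w]$ at the fixed point $w$ is the image of $\varpi-w\varpi$. So $[\ga_{vw}]=[\ga_v]\cdot v[\ga_w]$. Embed $\SA\hotimes\SA$ in $\bigoplus_{W\times W}S$ by $h\hotimes h'\mapsto(h_v\,v(h'_w))$. By~\eqref{eq:cop}, the element $\De(h)$ has coordinates $h_{vw}$. This proves the claim about the coproduct.
\end{proof}

\section{The case of $E_8$}

We write out the answer for $E_8$ at each torsion prime. In the notation of~\eqref{eq:g} put
\[
T=t+g_6,\qquad r=g_4t+g_{10},\qquad u=g_3t^2+g_9t+g_{15}.
\]
There are fifteen monomials of weight less than $30$. Their coefficients in $f\circ g$ vanish exactly when the coefficients of $xy$, $x^2$, $y$, $x$, $1$, regarded as polynomials in $t$, are divisible by $t$, $t^2$, $t^3$, $t^4$, $t^5$ respectively.

Let $p=2$, and put $a=v_1T+v_3T^2$. Theorem~\ref{thm:explicit} becomes the following statement.

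\begin{prop}
The ring $\Omega(E_8)_{(2)}$ is the quotient of the power series ring over $\LL_{(2)}$ in $g_3,g_4,g_5,g_6,g_9,g_{10},g_{15}$ by the relations
\begin{align*}
a+2g_5&\equiv0\pmod{t},\\
3r+g_5^2+g_5a&\equiv0\pmod{t^2},\\
v_2T^3+ar+2u&\equiv0\pmod{t^3},\\
3r^2+v_2g_5T^3+a(u+g_5r)+2g_5u&\equiv0\pmod{t^4},\\
T^5+r^3+u^2+aru+v_2T^3u&\equiv0\pmod{t^5}.
\end{align*}
\end{prop}

Setting $g_6=g_{10}=g_{15}=0$ gives $2g_5=0$ and $g_4=v_1g_5$. By Proposition~\ref{prop:e7}, the ring $\Omega(E_7^{sc})_{(2)}$ is therefore the quotient of $\LL_{(2)}[g_3,g_5,g_9]$ by
\begin{gather*}
2g_3+v_1^2g_5,\qquad 2g_5,\qquad 2g_9,\qquad v_1g_9,\qquad v_1g_3+v_2g_5+v_3g_9,\\
g_3^2-v_2g_9,\qquad g_5^2,\qquad g_9^2 .
\end{gather*}

Let $p=3$, and put $a=v_1T^2+v_2T^3$. Then $g_5=u=0$, and the remaining relations are
\[
a+3r\equiv0\ (t^2),\qquad 2ar+3r^2\equiv0\ (t^4),\qquad T^5+ar^2+r^3\equiv0\ (t^5).
\]
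They give $5g_6=-v_2g_4g_{10}$. After eliminating $g_6$, the ring $\Omega(E_8)_{(3)}$ becomes the quotient of $\LL_{(3)}[g_4,g_{10}]$ by
\[
3g_4,\qquad 3g_{10},\qquad v_1g_{10},\qquad v_1g_4+v_2g_{10},\qquad g_4^3+v_2g_{10}^2,\qquad g_{10}^3 .
\]
For $p=5$ only $g_6$ survives, and we recover Yagita's ring $\LL_{(5)}[g_6]/(5g_6,v_1g_6,g_6^5)$.

Finally, consider the Chow ring modulo $2$. The equation $f_0\circ g=f_0$ gives $g_4=0$, $g_6=g_3^2$, $g_{10}=g_5^2$ and
\[
\CH(E_8)/2=\mathbb{F}_2[g_3,g_5,g_9,g_{15}]/(g_3^8,g_5^4,g_9^2,g_{15}^2),
\]
as in the table of \cite{Ka85}. By Theorem~\ref{thm:hopf}, the coproduct is found by composing two substitutions~\eqref{eq:g}. The elements $g_3,g_5,g_9$ are primitive, and
\[
\De(g_{15})=g_{15}\otimes1+g_9\otimes g_3^2+g_5\otimes g_5^2+g_3\otimes g_3^4+1\otimes g_{15}.
\]

\end{document}
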